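\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathcal A}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On Beauville Threefolds with Small Group or Small Euler Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fallucca, Gleissner and Ruhland showed by computer that $\Z_5^2$ is the
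smallest group of an unmixed Beauville 3-fold, and they counted the 3-folds
with this group. In this note we deduce their theorem from Hurwitz's formula
and Burnside's lemma. We also prove by hand their classification of the
3-folds with $\chi(\mathcal O_X)\geq -5$ whose group is faithful on every
factor. In both theorems the number of classes with $\chi(\mathcal O_X)=-5$
is one more than stated in their preprint, in agreement with their own table.
\end{abstract}

\maketitle

\section{Introduction}

Free quotients of products of curves are among the few varieties of general
type whose classification reduces to finite group theory. Their systematic
study began with Catanese \cite{Cat00}, who named the rigid surfaces of this
kind after Beauville. We are concerned with the next dimension.

\begin{Definition}
An \emph{unmixed Beauville 3-fold} is a quotient
$X\simeq(C_1\times C_2\times C_3)/G$ with $H^1(X,\Theta_X)=0$, where the $C_i$
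are compact Riemann surfaces of genus $g_i\geq2$ and the finite group $G$ acts
freely and diagonally. Let $K_i$ be the kernel of the action on $C_i$. The
realization is \emph{minimal} if $K_i\cap K_j=1$ for $i\neq j$, and
\emph{absolutely faithful} if all $K_i$ are trivial. The \emph{group of $X$}
is the group of its minimal realization.
\end{Definition}

Frapporti and Gleissner \cite{FG16} found that no absolutely faithful example
has $\chi(\mathcal O_X)=-1$. Carta and Fairbairn \cite{CF22} tabulated small
groups with absolutely faithful actions, and Ruhland \cite{R26} recently
determined the abelian groups that occur in arbitrary dimension. Our purpose
is to give direct proofs of the two main theorems of Fallucca, Gleissner and
Ruhland \cite{FGR26}.

\begin{Theorem}\label{I}
The group of an unmixed Beauville 3-fold $X$ is $\Z_5^2$ or has order greater
than $25$. If it is $\Z_5^2$, then $\chi(\mathcal O_X)=-1$ or $-5$. These
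values are taken by exactly $8$ and $77$ biholomorphism classes, respectively.
\end{Theorem}

\begin{Theorem}\label{II}
Up to biholomorphism, the number $\mathcal N$ of unmixed Beauville 3-folds
with an absolutely faithful realization and $\chi(\mathcal O_X)=\chi\geq-5$
is as follows:
\[
\begin{array}{c|ccccc}
\chi&-5&-4&-3&-2&-1\\ \hline
\mathcal N&78&8&0&1&0
\end{array}
\]
\end{Theorem}

Theorems 1.3 and 1.4 in the arXiv version of \cite{FGR26} have $76$ and $77$
where we have $77$ and $78$. The slip lies in those statements and not in the
computation behind them. Rows 7--19 of Table~2 of that paper list $77$ classes
with group $\Z_5^2$, and row 6 lists one more class with $\chi=-5$. We have
not compared these numbers with the journal version.

The proofs in \cite{FGR26} use MAGMA for three tasks: a search for Beauville
structures with kernels, a search through the admissible groups of order up to
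$1721$, and an orbit computation based on automorphisms of braid type. We use
neither a computer nor a database of groups or curves. Theorem~\ref{I} rests
on two observations. First, a subgroup of index at most four never acts freely
on a triangle curve. Second, a faithful triangle action of $\Z_5^2$ is just a
set of three vectors with sum zero, so that Burnside's lemma is easy to apply.
This way of counting was used for surfaces by Gonz\'alez-Diez, Jones and
Torres-Teigell \cite{GJT14}.

Theorem~\ref{II} still needs a case distinction, which we organize by Sylow
subgroups. Its inputs are classical: a lemma of Hall and Higman, a theorem of
Taussky, the six smallest non-abelian simple groups, and Macbeath's trace
triples. Excluding a group by means of an element with a fixed point on every
triangle curve is a familiar device, cf.\ \cite{BCG05,R26}. The structure of
small groups is used for a related non-existence result in \cite{DT25}.

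Section~\ref{gen} translates the problem into group theory.
Sections~\ref{small} and~\ref{orbits} contain everything else that is needed
for Theorem~\ref{I}. Section~\ref{faithful} shows that only $\Z_5^2$, $\Sy_5$
and $\PSL(2,7)$ contribute to Theorem~\ref{II}, and Section~\ref{proofs}
completes the count.

\section{Generalities on Beauville 3-folds}\label{gen}

The material of this section is known, see \cite{Cat00,BCG05} for surfaces and
\cite{FGR26} in general. We include the short arguments.

A \emph{triangle $G$-curve} is a curve $C$ of genus at least two with a
$G$-action, not necessarily faithful, such that $C/G\simeq\mathbb P^1$ and
$C\to C/G$ has three branch points. We consider these curves up to equivariant
isomorphism.

For a free diagonal action, the K\"unneth formula gives
$H^1(X,\Theta_X)=\bigoplus H^1(C_i,\Theta_{C_i})^G$. The $i$-th summand is
dual to the space of invariant quadratic differentials. Its dimension is
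$3h-3+s$, where $h$ is the genus of $C_i/G$ and $s$ is the number of branch
points. So $X$ is a Beauville 3-fold exactly when all $C_i$ are triangle
$G$-curves. Since $\chi$ is multiplicative in unramified covers,
\begin{equation}\label{chi}
\chi(\mathcal O_X)=-\frac{(g_1-1)(g_2-1)(g_3-1)}{|G|}.
\end{equation}

\begin{Proposition}\label{iso}
Every unmixed Beauville 3-fold has a minimal realization, unique up to
isomorphism. The biholomorphism classes with group $G$ correspond to the
orbits of $\Aut(G)\times\Sy_3$ on the triples of triangle $G$-curves whose
diagonal action is free and minimal.
\end{Proposition}

\begin{proof}
If, say, $H=K_2\cap K_3\neq1$, then $H$ acts freely on $C_1$, and we replace
$(C_1,G)$ by $(C_1/H,G/H)$. After finitely many steps the realization is
minimal.

Now write $C_i=\Delta/\Gamma_i$ and $X=\Delta^3/\Gamma$, where $\Delta$ is the
unit disc. The image in $G$ of an element $(\gamma,1,1)\in\Gamma$ lies in
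$K_2\cap K_3=1$. Hence $\Gamma_i$ is the intersection of $\Gamma$ with the
$i$-th factor of $\Aut(\Delta)^3$. A biholomorphism of two minimal
realizations lifts to an element of $\Aut(\Delta^3)=\Aut(\Delta)\wr\Sy_3$
(see \cite[p.~68]{N71}) which conjugates $\Gamma$ to $\Gamma'$. It therefore
conjugates the $\Gamma_i$ to the $\Gamma_i'$ in some order. Thus it induces
isomorphisms of the curves, equivariant for one isomorphism $G\to G'$.
Conversely, such isomorphisms descend to the quotients.
\end{proof}

A \emph{generating triple} of a group is a triple $S=[a,b,c]$ of generators
with $abc=1$. We allow trivial entries. The \emph{type} of $S$ is the list
$[l,m,n]$ of the orders of its entries, and $\Sigma_S$ is the set of
conjugates of their powers. The type is \emph{hyperbolic} if
$1/l+1/m+1/n<1$, and then we put
\[
r=\Big(1-\frac1l-\frac1m-\frac1n\Big)^{-1}.
\]

\begin{Remark}\label{RET}
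By Riemann's existence theorem, triangle $G$-curves with kernel $K$ and
numbered branch points correspond to conjugacy classes of hyperbolic
generating triples $S$ of $G/K$. The elements of $G/K$ with a fixed point form
the set $\Sigma_S$, and Hurwitz's formula reads $|G/K|=2r(g-1)$. Renumbering
the branch points is the action of $\Sy_3$ on conjugacy classes generated by
\[
[a,b,c]\mapsto[b,c,a]\qquad\text{and}\qquad[a,b,c]\mapsto[b,a,(ba)^{-1}].
\]
In particular, if $G/K$ is abelian, the curves correspond to unordered triples.
\end{Remark}

\section{Groups of order at most $25$}\label{small}

\begin{Lemma}\label{index}
Let $C$ be a triangle $G$-curve.
\begin{enumerate}
\item No subgroup of index at most $4$ acts freely on $C$. In particular, if
$x\neq1$ has order $p^e\geq|G|/4$ with $p$ prime, then $x^{p^{e-1}}$ has a
fixed point.
\item If $|G|=qp^e$ with $\{p,q\}=\{2,3\}$, then every element of order $q$
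has a fixed point.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $H\leq G$, the map $C/H\to C/G$ has degree $d\leq[G:H]$. If $s$ points lie
over the three branch points of $C\to C/G$, Hurwitz's formula gives
\[
2g(C/H)-2=d-s.
\]
(1) If $H$ acts freely, then $g(C/H)\geq2$, so $d\geq s+2\geq5$.

(2) The subgroups of order $q$ are conjugate. So if the claim fails, all
stabilizers are $p$-groups. Let $H$ be a Sylow $p$-subgroup. It contains the
kernel of the action, so $d=q$. The ramification indices are powers of $p$,
so every fibre has at least two points. Then $2g(C/H)-2\leq3-6$, which is
absurd.
\end{proof}

\begin{Proposition}\label{25}
If a group $G$ of order at most $25$ acts freely on a product of triangle
$G$-curves, with any number of factors, then $G\simeq\Z_5^2$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{index}(1), the image of $G$ in the automorphism group of each
factor has order at least $5$. This image is $2$-generated, so $G$ is not
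$\Z_2^4$. Suppose that $G\not\simeq\Z_5^2$. It suffices to find a non-trivial
element with a fixed point on every factor.

For $|G|=18$ or $24$ we use part (2) of the lemma. In all other cases part (1)
applies. For $|G|=16$ take $x$ of order $4$, and for $|G|=25$ take a generator.
For the remaining orders the largest prime divisor $p$ satisfies $|G|\leq4p$,
and we take $x$ of order $p$.
\end{proof}

\section{The orbits of $\GL(2,5)\times\Sy_3$}\label{orbits}

Let $G=\F_5^2$ and $A=\GL(2,5)$, so that $|A|=480$. The faithful triangle
$G$-curves have genus $6$. They form the set
\[
\mathcal S=\big\{\{a,b,-a-b\}\ \big|\ a,b\text{ is a basis of }G\big\}.
\]
The group $A$ is transitive on $\mathcal S$ with stabilizer $\Sy_3$, so
$|\mathcal S|=80$. Let $L(S)$ be the set of the three lines spanned by the
elements of $S\in\mathcal S$. Any three of the six lines of $G$ form the set
$L(S)$ for exactly four $S$, which are multiples of each other. We need two
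more facts.
\begin{enumerate}
\item[(a)] An involution that stabilizes $S$ has eigenvalues $1$ and $-1$ and
fixes a vector of $S$. So its $1$-eigenline belongs to $L(S)$.
\item[(b)] An element $g\in A$ of order $3$ satisfies $1+g+g^2=0$ and has no
invariant line. It stabilizes exactly the eight sets $\{v,gv,g^2v\}$. These
are the $S$ for which $L(S)$ is one of the two orbits of $g$ on the lines. By
double counting, there are $80\cdot2/8=20$ such elements.
\end{enumerate}

\begin{Proposition}\label{8}
There are $8$ classes of unmixed Beauville 3-folds with group $\Z_5^2$ whose
minimal realization is not absolutely faithful. They have
$\chi(\mathcal O_X)=-1$.
\end{Proposition}

\begin{proof}
Three non-zero elements of $\Z_5$ with sum zero are $x,x,3x$ for a unique $x$.
So the non-faithful triangle $G$-curves correspond to the $24$ non-zero linear
forms $\varphi$ on $G$: the kernel is $\ker\varphi$, and $\varphi(x)=1$. Such
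a curve has genus $2$, and all of $G$ fixes a point on it. Hence $G$ acts
freely on the product of the other two curves. This forces them to be
faithful, with $L(S_1)$ and $L(S_2)$ complementary. Formula \eqref{chi} gives
$\chi=-1$.

There are $24\cdot(80\cdot4/2)=3840$ pairs $(\varphi,\{S_1,S_2\})$. Suppose
that $g\in A$ fixes one of them. It preserves the line $\ker\varphi$, which
lies in exactly one $L(S_i)$, so it stabilizes both $S_1$ and $S_2$. By (a)
its order is not $2$, and by (b) it is not $3$. Thus $A$ acts freely, with
$3840/480=8$ orbits.
\end{proof}

\begin{Proposition}\label{77}
There are $77$ classes of unmixed Beauville 3-folds with an absolutely
faithful action of $\Z_5^2$. They have $\chi(\mathcal O_X)=-5$.
\end{Proposition}

\begin{proof}
The value of $\chi$ follows from \eqref{chi}. We count the orbits of
$A\times\Sy_3$ on the \emph{free} triples, that is, on the
$(S_1,S_2,S_3)\in\mathcal S^3$ with $\bigcap L(S_i)=\emptyset$. Fix
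$S\in\mathcal S$ with stabilizer $D\simeq\Sy_3$. For $\sigma\in\Sy_3$, let
$F_\sigma$ be the number of pairs consisting of an element $g\in A$ and a free
triple with $S_1=S$ that is fixed by $(g,\sigma)$. By Burnside's lemma, the
number of orbits is
\[
\frac{80}{480\cdot6}\big(F_{\rm id}+3F_{(23)}+2F_{(123)}\big).
\]

\emph{The identity.} Here $g\in D$ stabilizes $S_2$ and $S_3$. There are
$1,9,9,1$ choices of $L(S_2)$ meeting $L(S)$ in $0,1,2,3$ lines, and they
leave $20,10,4,1$ choices of $L(S_3)$. So $g=1$ contributes
$4^2(20+90+36+1)=2352$. The involutions contribute nothing by (a). Each
element of order $3$ contributes $8^2-4^2=48$ by (b). Hence $F_{\rm id}=2448$.

\emph{A transposition.} The fixed triples are $(S,S',gS')$ with $g\in D$ and
$g^2S'=S'$. If $g^3=1$, then $gS'=S'$ and $L(S')$ is the complement of $L(S)$,
which gives $4$ choices. If $g$ is an involution, it fixes one line of $L(S)$
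and swaps the other two. The triple is free exactly when $L(S')$ contains
neither the fixed line nor both swapped lines. This gives
$4\big(\binom53-3\big)=28$ choices. Hence $F_{(23)}=3\cdot4+3\cdot28=96$.

\emph{A $3$-cycle.} The fixed triples are $(S,gS,g^2S)$ with $g^3\in D$. The
element $g^3$ stabilizes all three sets, so by (a) it is not an involution.
Since $9\nmid480$, we get $g^3=1$. The triple is free exactly when
$gL(S)\neq L(S)$. By (b) this means that $g$ has order $3$ and is not in $D$.
Hence $F_{(123)}=18$.

The number of orbits is $(2448+288+36)/36=77$.
\end{proof}

\section{The groups of absolutely faithful actions}\label{faithful}

This section is needed only for Theorem~\ref{II}. Let $G$, of order $N$, act
absolutely faithfully, with $k=-\chi(\mathcal O_X)\leq5$. Let $S_i$ be the
generating triples and $T_i$ their types, ordered so that
$r_1\geq r_2\geq r_3$. Put $\alpha_i=g_i-1=N/(2r_i)$. By \eqref{chi},
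\begin{equation}\label{num}
\alpha_1\alpha_2\alpha_3=kN\qquad\text{and}\qquad
r_1r_2r_3=\frac{N^2}{8k}\geq\frac{N^2}{40}.
\end{equation}
In particular $N^2\leq40r_1^3$. The number $r$ decreases when an entry of the
type increases. Only six types have $r>12$, and we call them
\emph{exceptional}:
\[
\begin{array}{c|cccccc|c}
T_1&[2,3,7]&[2,3,8]&[2,4,5]&[2,3,9]&[2,3,10]&[2,3,11]&\text{other}\\ \hline
r_1&42&24&20&18&15&66/5&\leq12\\
N\leq&1721&743&565&482&367&303&262
\end{array}
\]
For a prime $p$ we write $G_p=G/O_{p'}(G)$, where $O_{p'}(G)$ is the largest
normal subgroup of order prime to $p$.

\begin{Remark}
We use the following facts repeatedly.
\begin{enumerate}
\item[(R1)] If the subgroups of order $p$ are conjugate, for instance if a
Sylow $p$-subgroup is cyclic, then by freeness some $T_i$ is prime to $p$.
\item[(R2)] If $G$ maps onto $\Z_q$ with $q$ a prime power, then two entries
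of each $T_i$ are divisible by $q$. For $q=4$ this gives $r_1\leq8$ and
$N\leq143$. For $q\geq5$ it gives $r_1\leq10$ and $N\leq200$. If
$|G/G'|\geq4$, then no type is exceptional, so $N\leq262$.
\item[(R3)] The sets $\Sigma$ of the images of $S_1,S_2,S_3$ in $G_p$ have no
common element of order $p$. Indeed, every $\Sigma_{S_i}$ would contain a
subgroup of order $p$ lifting the one generated by this element, and all such
lifts are conjugate by Sylow's theorem.
\end{enumerate}
\end{Remark}

We call an element of a $2$-generated group \emph{unavoidable} if it lies in
$\Sigma_S$ for every generating triple $S$, hyperbolic or not.

\begin{Lemma}\label{two}
A $2$-generated $2$-group $P\neq1$ has an unavoidable involution in each of
the following cases:
\begin{enumerate}
\item $|P|\leq16$, or $|P|=32$ and $P$ has exponent $4$;
\item $|P|\leq128$ and $P$ has a generating triple $[a,b,c]$ of type $[2,4,8]$.
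\end{enumerate}
\end{Lemma}

\begin{proof}
The Frattini subgroup $\Phi$ is generated by the squares. As $|P/\Phi|\leq4$,
every triple has an entry in each non-trivial coset of $\Phi$. This settles
the case $\Phi=1$. If $\Phi\neq1$, then every triple has an entry with
non-trivial square, which settles the case of cyclic $\Phi$.

So let $\Phi$ be non-cyclic. By Taussky's theorem \cite[III.11.9]{H67}, a
$2$-group whose abelianization has order $4$ has a cyclic subgroup of index
$2$. Hence $|P/P'|\geq8$, and $Z=[P,P,P]$ has order at most $|P|/16$. In $P/Z$
we have $(xy)^4=x^4y^4[y,x]^6$.

(1) Here $P$ has exponent $4$, and $Z$ is central of order at most $2$. Modulo
$Z$, the identity above gives $[x^2,y]=[x,y]^2=1$. Hence $[\Phi,P]\leq Z$, and
$[x^2,y^2]=[x^2,y]^2=1$ in $P$. Thus $\Phi$ is elementary abelian, and
$(xu)^2\in x^2Z$ for all $u\in\Phi$. Choose $x$ with $x^2\neq1$, and with
$x^2$ non-central if $Z\neq1$. Then $x^2Z$ is the conjugacy class of $x^2$.
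Every triple meets $x\Phi$, so $x^2$ is unavoidable.

(2) Modulo $Z$ we have $[a,c]^2=1$, so $1=(ca)^4=c^4$. Thus the normal closure
$M$ of $c^4$ lies in $Z$, and $|M|\leq8$. It follows that
$[M,Z]\leq[M,P,P,P]=1$. So $M$ is elementary abelian, and
\[
(c^{\pm1}m)^4=c^4\,[m,c^{\pm1},c^{\pm1},c^{\pm1}]=c^4\qquad(m\in M).
\]
The group $P/M$ is a quotient of the triangle group of type $[2,4,4]$. The
latter consists of the maps $z\mapsto i^ez+t$ with $t\in\Z[i]$, where
$c(z)=iz$ (cf.\ \cite{BCG05}). Modulo the subgroup generated by the squares,
the coset of $c$ consists of the maps $z\mapsto\pm iz+t$ with $(1+i)\mid t$.
Each of them fixes a point of $\Z[i]$ and so is conjugate to $c^{\pm1}$.
Therefore every element of $c\Phi$ is conjugate to some $c^{\pm1}m$, and $c^4$
is unavoidable.
\end{proof}

\begin{Proposition}\label{solv}
If $G$ is solvable, then $G\simeq\Z_5^2$.
\end{Proposition}

\begin{proof}
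A group of type $[2,3,7]$ is perfect, so $N\leq743$. By Hall and Higman
\cite[Lemma~1.2.5]{HH56}, the group $G_p/O_p(G_p)$ acts faithfully on the
Frattini quotient of $O_p(G_p)$. In particular, if a Sylow $p$-subgroup $P$ is
abelian, then $G_p=P\rtimes H$ for a $p'$-group $H\leq\Aut(P)$.

Every generating triple of $\Z_p$, or of the dihedral group of order $2p$, has
an entry of order $p$. Together with (R1), (R3) and Lemma~\ref{two}, this gives:
\begin{enumerate}
\item[(S1)] If $P\neq1$ is cyclic, then $G$ does not map onto $\Z_p$, and $H$
is cyclic of order $d\geq3$ with $d\mid p-1$. In particular $p\geq5$.
\item[(S2)] If $N$ is even, then $G_2$ is not a $2$-group of order at most $16$.
\end{enumerate}
By (S1), $2\mid N$ implies $4\mid N$, and $3\mid N$ implies $9\mid N$.

\smallskip
\noindent{\bf Step 1.} \emph{A Sylow $3$-subgroup $P$ does not have order $9$.}
Otherwise $G_3=\Z_3^2\rtimes H$ with a $2$-group $H\leq\GL(2,3)$.

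Suppose that $H$ has exponent at most $2$, so that it is diagonalizable. If
$H=1$, each triple covers three of the four lines, against (R3). If
$H=\{\pm1\}$, then $G_3$ is not $2$-generated. Otherwise $G_3=B\times\Sy_3$
with $B=\Z_3$ or $\Sy_3$. The abelianization shows that every triple has an
entry $(u,v)$ with $u$ of order $3$ and $v$ of order $2$. So the elements of
order $3$ in $B$ are unavoidable, against (R3).

Thus $H$ has an element of order $4$. It is therefore irreducible, and
$|H/H'|\geq4$. By (R2) we have $N\leq262$, so $M=O_{3'}(G)$ has order at most
$7$ and $9\nmid|\Aut(M)|$. The image of $C_G(M)$ in $G_3$ thus meets $\Z_3^2$
non-trivially, and by irreducibility contains it. Hence $PM=P\times M$, and
$P$ is normal in $G$. The quotient $G/P$ has order $4,8,16,20$ or $28$, so it
has a normal $2$-complement. This contradicts (S2).

\smallskip
\noindent{\bf Step 2.} \emph{If $[2,3,9]$ occurs, then $324\mid N$.}
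Let $\mathbb T$ be the triangle group of this type. Its derived subgroups
$\mathbb T'$ and $\mathbb T''$ have signatures $(0;2,2,2,3)$ and
$(0;3,3,3,3)$. The group $\mathbb T/\mathbb T''\simeq\Al_4$ permutes the last
four cone points naturally. So $\mathbb T''/\mathbb T'''$ is the irreducible
$\Al_4$-module $\F_3^4/\langle(1,1,1,1)\rangle$. Since $G$ has an element of
order $9$, we have $G''\neq1$. Solvability now forces $G/G''\simeq\Al_4$ and
$|G''/G'''|=27$.

\smallskip
\noindent{\bf Step 3.} \emph{$N$ is not divisible by $27$.}
Suppose it is. If $N$ is odd, then $r_1\leq15/2$ and $N\leq129$, so $G$ is a
$3$-group. Then $r_1\leq9/2$ and $N=27$. A hyperbolic type has an entry at
least $9$, and Lemma~\ref{index}(1) contradicts freeness.

So $108\mid N$. If $N>482$, then $2r_1\in\{40,48\}$ divides $N$. This excludes
$540$ and $648$.

Let $N=108$ or $324$. By (S1) and (S2) we have $G_2\simeq\Al_4$. So all
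involutions are conjugate, and some type is odd, with $r\leq9/2$. Moreover,
every type has two entries that are odd multiples of $3$, and no entry
divisible by $4$. Thus $r_1\leq18$, and for $N=108$ Step 2 gives
$r_1\leq54/7$, the value for $[2,3,27]$. In both cases
$\frac92r_1^2<N^2/40$, against \eqref{num}.

Let $N=216$ or $432$. By Step 2, $[2,3,9]$ does not occur. For $N=432$, each
$\alpha_i$ is therefore $9$ or at least $18$. For $N=216$, each $\alpha_i$ is
$9$ or at least $12$, because $48\nmid216$ and a type with $9<r<12$ has an
entry in $\{5,7,13,\ldots,17\}$. In both cases \eqref{num} forces
$\alpha_1=\alpha_2=9$. Then $k=3$, and $\alpha_3=8$ for $N=216$, while
$\alpha_3=16$ for $N=432$. Neither value is allowed.

\smallskip
\noindent{\bf Step 4.} \emph{The case $3\nmid N$.}
If $N$ is odd, then $r_1\leq5/2$ and $N\leq25$, so $G\simeq\Z_5^2$ by
Proposition~\ref{25}. Let $N$ be even. We know that $N\leq565$.

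Suppose that $32\nmid N$. The group $Q=G_2/O_2(G_2)$ embeds in $\GL(j,2)$,
where $2^j\leq|O_2(G_2)|\leq16$, and by (S2) it is not a $2$-group. So either
$7$ divides $|Q|$ and $j\geq3$, or $5$ divides $|Q|$ and $j=4$. Since
$\GL(3,2)$ has no subgroup of order $14$, the order of $Q$ is odd and divides
$35$. Thus $G$ maps onto $\Z_7$ or $\Z_5$, and (S1) gives $N\geq8\cdot49$ or
$N\geq16\cdot25$. This contradicts (R2).

So $32\mid N$. If $G$ is not a $2$-group, then $N=32p$ with a prime $p\geq5$.
By (S1), $G$ maps onto $\Z_4$, again contradicting (R2). If $G$ is a
$2$-group, then $r_1\leq8$ and $N\in\{32,64,128\}$. By Lemma~\ref{index}(1)
its exponent is at most $N/8$. For $N=64$ and $128$, inequality \eqref{num}
gives $r_1>4$ and $r_1>7$, respectively, so $T_1=[2,4,8]$. In all three cases
Lemma~\ref{two} contradicts freeness.
\end{proof}

The non-abelian simple groups of order below $2000$ are the groups $\PSL(2,q)$
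with $q=5,7,8,9,11,13$. We use their element orders, automorphism groups and
Schur multipliers, see \cite{CCN85}. The multiplier has order $2$ for
$q=5,7,13$ and is trivial for $q=8$. We also recall that a group with a
non-hyperbolic generating triple is solvable or isomorphic to $\Al_5$.

\begin{Proposition}\label{nonsolv}
If $G$ is not solvable, then $G\simeq\Sy_5$ or $G\simeq\PSL(2,7)$.
\end{Proposition}

\begin{proof}
Let $R$ be the solvable radical. As $N\leq1721$, the group $Q=G/R$ is almost
simple, with socle in the above list. Assume that $G$ is neither $\Sy_5$ nor
$\PSL(2,7)$.

\smallskip
\noindent{\bf Case 1.} $Q=\Al_5$.
Every generating triple of $\Al_5$ has an entry of order $5$, so $25\mid N$ by
(R1). Then $300\mid N$, and $T_1$ is exceptional with an entry divisible by
$5$. A triple of type $[2,4,5]$ has dihedral image in $\Al_5$. Hence
$T_1=[2,3,10]$ and $N=300$. Now $R=\Z_5$ is central, so $G=\Z_5\times\Al_5$,
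against (R2).

\smallskip
\noindent{\bf Case 2.} $Q=\Sy_5$ and $R\neq1$.
A triple of type $[2,3,n]$ has non-hyperbolic image in $\Sy_5$. So
$r_1\leq20$ and $|R|\leq4$. If $[a,b,c]$ has type $[2,4,5]$, then the preimage
$G_0$ of $\Al_5$ is generated by the elements $c$ and $aca$ of order $5$,
whose product is the involution $b^{-2}$. So $G_0$ is perfect, it centralizes
$R$, and $G_0=\SL(2,5)$. This is impossible, since the only involution of
$\SL(2,5)$ is central.

Hence $r_1\leq12$ and $N=240$. By (R1), some type is prime to $3$. The image
of its triple in $\Sy_5$ has two odd entries and is hyperbolic, so it has type
$[2,4,5]$ or $[4,4,5]$. The type itself is therefore an entrywise multiple of
$[2,4,5]$, different from it, and $r\leq20/3$. But
$12^2\cdot\frac{20}3<240^2/40$.

\smallskip
\noindent{\bf Case 3.} $|Q|\geq168$.
Then $N\geq336$, so $T_1$ is one of the first five exceptional types. The
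image of $S_1$ in $Q$ is hyperbolic and hence has the same type. This excludes
$[2,3,9]$ and $[2,3,10]$, because $\PSL(2,7)$, $\PGL(2,7)$ and $\Al_6$ have no
elements of order $9$ or $10$.

Let $T_1=[2,4,5]$. Then $G=\Al_6$. By (R1), one type is odd and has
$r\leq15/2$. Another one has entries in $\{2,3,4\}$ and $r\leq12$. But
$20\cdot12\cdot\frac{15}2<360^2/40$.

Let $T_1=[2,3,8]$. Then $N=720$ or $Q=\PGL(2,7)$. For $N=720$, \eqref{num}
forces all $r_i=24$, and $k$ is not an integer. For $Q=\PGL(2,7)$ we have
$|R|\leq2$. Some type is prime to $3$ and has $r\leq28/3$, so \eqref{num}
gives $R=1$. Some triple avoids the single class of involutions of
$\PSL(2,7)$. Its two entries outside $\PSL(2,7)$ have order $2$ or $6$, and
the third has order $3$ or $7$. So its type contains $6$, and $r\leq21/4$.
But $24\cdot\frac{28}3\cdot\frac{21}4<336^2/40$.

Let $T_1=[2,3,7]$. Then $G$ is perfect, $Q=\PSL(2,q)$ with $q\in\{7,8,13\}$,
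and $|R|\leq10$. If $R=\Z_2^3$, then $N=1344$ and some type is prime to $7$,
but $42^2\cdot24<1344^2/40$. Otherwise $\Aut(R)$ is solvable, so $R$ is
central. If $R\neq1$, then $G=\SL(2,7)$, which has no generating triple of
type $[2,3,7]$ because its only involution is central. So $G=\PSL(2,8)$ or
$\PSL(2,13)$. Some type is prime to $3$. Its entries lie in $\{2,7,13\}$, so
$r\leq14/3$, and \eqref{num} excludes $q=13$. For $q=8$ this type contains
$7$, so another type is prime to $7$ and has $r\leq18$. But
$42\cdot18\cdot\frac{14}3<504^2/40$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{I}]
Combine Propositions~\ref{25}, \ref{8} and~\ref{77}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{II}]
By Propositions~\ref{solv} and~\ref{nonsolv}, only three groups occur. The
group $\Z_5^2$ gives $77$ classes with $\chi=-5$. For the other two we apply
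Proposition~\ref{iso}.

\smallskip
\noindent{\bf The group $\Sy_5$.}
A generating triple has two odd entries and one even entry, and
$\alpha=60/r\geq3$. Each class of elements of prime order must be avoided by
one of the sets $\Sigma_{S_i}$. For three of these classes the possibilities are:
\[
\begin{array}{l|l|l}
\text{class avoided}&\text{types}&\alpha\\ \hline
\text{3-cycles}&[2,4,5],\ [4,4,5]&3,\ 18\\
\text{transpositions}&[3,4,4],\ [4,4,5]&10,\ 18\\
\text{double transpositions}&[2,5,6],\ [3,6,6],\ [5,6,6]&8,\ 20,\ 28
\end{array}
\]
We have $\alpha_1\alpha_2\alpha_3=120k\leq600$. If $[4,4,5]$ occurred, this
product would be $18\cdot8\cdot\alpha$ with $\alpha\leq4$, which is not
divisible by $5$. So the types are $[2,4,5]$, $[3,4,4]$ and either $[2,5,6]$,
with $k=2$, or $[3,6,6]$, with $k=5$. Both actions are free, since $[3,4,4]$
also avoids the $5$-cycles.

Each of these four types belongs to exactly one $\Sy_5$-curve. Indeed, a
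$5$-cycle $c$ and a transposition $x$ always generate $\Sy_5$. The centralizer
of $c$ has two orbits on the transpositions, for which $cx$ has order $4$ and
$6$. The $3$-cycle $c=(123)$ and an odd permutation $x$ generate $\Sy_5$
exactly when they act transitively. Up to the centralizer of $c$, there are
six such $x$:
\[
\begin{array}{c|cccccc}
x&(1245)&(1425)&(1452)&(12)(345)&(14)(235)&(14)(253)\\ \hline
\text{order of }cx&6&6&4&4&6&4
\end{array}
\]
The types $[3,4,4]$ and $[3,6,6]$ appear once each. So $\Sy_5$ gives one class
with $\chi=-2$ and one with $\chi=-5$.

\smallskip
\noindent{\bf The group $\PSL(2,7)$.}
Subgroups of the same prime order are conjugate. So the action is free exactly
when, for each $p\in\{2,3,7\}$, some type is prime to $p$. The odd types are
$[3,3,7]$, $[3,7,7]$, $[7,7,7]$, with $\alpha=16,32,48$. The types prime to
$7$ are $[3,3,4]$, $[3,4,4]$, $[4,4,4]$, with $\alpha=7,14,21$. Since
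$\alpha_1\alpha_2\alpha_3\leq840$, the remaining type has $\alpha\leq7$, so it
is $[2,3,7]$, with $\alpha=2$, or $[3,3,4]$. The type prime to $3$ is
therefore $[7,7,7]$ or $[4,4,4]$. The same bound leaves only
\[
[2,3,7],\ [3,3,4],\ [7,7,7]\qquad\text{and}\qquad
[2,3,7],\ [3,3,7],\ [4,4,4],
\]
both with $k=4$.

To count the curves we use Macbeath's theorems \cite[Theorems 1--3]{M69}, a
standard tool for Beauville structures on $\PSL(2,q)$. Every
$(x,y,z)\in\F_7^3$ equals $(\tr U,\tr V,\tr UV)$ for some $U,V\in\SL(2,7)$. If
$x^2+y^2+z^2-xyz=4$, then $\langle U,V\rangle$ is solvable. Otherwise the pair
is irreducible and unique up to conjugation in $\GL(2,7)$.

The orders $2,3,4,7$ in $\PSL(2,7)$ correspond to the traces
$0,\pm1,\pm3,\pm2$. Changing the lifts changes an even number of signs. Up to
such changes, the irreducible trace triples are:
\[
\begin{array}{c|c|c|c|c}
[2,3,7]&[3,3,7]&[7,7,7]&[3,3,4]&[4,4,4]\\ \hline
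(0,1,2)&(1,1,-2)&(2,2,-2)&(1,1,\pm3)&(3,3,\pm3)
\end{array}
\]
All of them generate, because the maximal subgroups are reducible or
isomorphic to $\Sy_4$, and none of these types occurs in $\Sy_4$. Each trace
triple thus gives two conjugacy classes of generating triples, which are
swapped by the outer automorphism.

It remains to renumber branch points of equal order, as in Remark~\ref{RET}.
If $x=y$, the Cayley--Hamilton theorem shows that $J=U-V^{-1}$ satisfies
\[
JU=VJ,\qquad JV=UJ,\qquad\det J=2-z.
\]
So exchanging the two branch points fixes both conjugacy classes if $2-z$ is a
square, and swaps them otherwise. For $[7,7,7]$ and $[4,4,4]$ the trace
triples are symmetric up to sign changes, so this applies to every pair of
branch points. Now $2-z$ is a square for $z=-2$ and a non-square for $z=\pm3$.
Hence each of the five types belongs to exactly two $\PSL(2,7)$-curves.

The outer automorphism swaps the two curves of type $[2,3,7]$. Each of the two
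combinations of types therefore gives $2^3/2=4$ classes, and $\PSL(2,7)$ gives
$8$ classes with $\chi=-4$. Adding the three contributions proves the theorem.
\end{proof}

\end{document}
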